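# A short proof of the Gerencsér–Rásonyi theorem on Markov chains in random environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerencsér and Rásonyi showed that, under drift and minorization conditions, a Markov chain in a stationary random environment converges in weighted total variation. Their rate is given by the tails of two series. We give a short, self-contained proof which bounds the error by the first term of each tail. The same argument gives their unweighted theorem and their two ergodic theorems, the latter with almost sure convergence and fewer hypotheses.

Their proof uses a stronger minorization condition than the one they state. We show that their rate is false under the stated condition, and we prove it under the condition they use. Under the stated condition we prove all other assertions of their main theorem, together with a corrected rate.

## 1. Setting and results

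Let $\mathcal X,\mathcal Y$ be Polish spaces, $Y=(Y_t)_{t\in\mathbb Z}$ a stationary $\mathcal Y$-valued process, and $Q$ a probability kernel from $\mathcal Y\times\mathcal X$ to $\mathcal X$. Let $(X_t)_{t\ge0}$ satisfy
$$\mathbb P(X_{t+1}\in\cdot\mid Y,X_0,\dots,X_t)=Q(Y_t,X_t,\cdot),$$
and let $\mu_t$ be the law of $X_t$. The initial state may depend on the whole environment.

We are given:

- measurable functions $V:\mathcal X\to[0,\infty)$ and $|\cdot|:\mathcal Y\to\mathbb N=\{0,1,\dots\}$;
- non-increasing functions $\alpha,\lambda:\mathbb N\to(0,1/3]$ and $\ell:\mathbb N\to[0,1]$;
- non-decreasing functions $K:\mathbb N\to[1,\infty)$ and $g:\mathbb N\to\mathbb N$.

Throughout we assume the drift and environment conditions of [GR]:
$$\int V(x')\,Q(y,x,dx')\le(1-\lambda(|y|))V(x)+K(|y|),\tag{D}$$
$$\mathbb P\Big(\max_{1\le i\le t}|Y_i|\ge g(t)\Big)\le\ell(t),\qquad t\ge1.\tag{E}$$

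The minorization condition asks for probability kernels $\nu_n$ such that
$$Q(y,x,\cdot)\ge\alpha(n)\,\nu_n(y,\cdot)\quad\text{whenever }V(x)\le 4K(n)/\lambda(n).\tag{1}$$
In [GR], $\nu_n$ does not depend on $y$. Two versions of this condition must be distinguished.

- **(M)** Inequality (1) holds for all $n$ and all $y$ with $|y|\le n$.
- **(M₀)** Inequality (1) holds for all $n$ and all $y$ with $|y|=n$.

Assumption 2.5 of [GR] is printed as (M₀). The proof of their Theorem 2.11 uses (M): it applies (1) to each $Q(y_j,\cdot,\cdot)$ with $n=\max_j|y_j|$. Section 5 shows that this difference affects the truth of the theorem.

Write $\alpha_k=\alpha(g(k))$, $\lambda_k=\lambda(g(k))$, $K_k=K(g(k))$, and
$$r_1(t)=\sum_{k\ge t}\frac{K_k}{\alpha_k}e^{-k\alpha_k\lambda_k/2},\qquad r_2(t)=\sum_{k\ge t}\frac{K_{k+1}}{\alpha_{k+1}^2\lambda_{k+1}}\sqrt{\ell(k)},$$
$$r_3(t)=\sum_{k\ge t}e^{-k\alpha_k\lambda_k/2},\qquad r_4(t)=\sum_{k\ge t}\ell(k).$$
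For a finite signed measure $\sigma$ and $0\le\beta\le1$, put
$$\|\sigma\|_\beta=\int(1+\beta V)\,d|\sigma|.$$
Constants $C$ below may depend on the initial condition but not on $t$.

**Theorem 1.** *Suppose that $r_1(0)+r_2(0)<\infty$ and $\mathbb E[V(X_0)^2]<\infty$.*

*(a) Under (M), there is a probability $\mu_*$, not depending on $X_0$, such that for all $t\ge0$*
$$\|\mu_t-\mu_*\|_1\le C\Big[\frac{K_t}{\alpha_t}e^{-t\min(\alpha_t,\lambda_t)/4}+\sqrt{\ell(t)}\Big]\le C\,[r_1(t)+r_2(t)].\tag{2}$$

*(b) Under (M₀), there is still a probability $\mu_*$, not depending on $X_0$, with $\|\mu_t-\mu_*\|_1\to0$. The first inequality in (2) holds with $\min(\alpha_tK(0)/K_t,\lambda_t)$ in place of $\min(\alpha_t,\lambda_t)$.*

**Theorem 2.** *Suppose that (M) holds, $r_3(0)+r_4(0)<\infty$ and $\mathbb E[V(X_0)+V(X_1)]<\infty$. Then there is a probability $\mu_*$, not depending on $X_0$, such that*
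$$\|\mu_t-\mu_*\|_0\le C\,[r_3(t)+r_4(t)].$$

**Theorem 3.** *Assume the hypotheses of Theorem 1(a), 1(b) or 2, and let $Y$ be ergodic. Then for every $\mu_*$-integrable $\phi:\mathcal X\to\mathbb R$,*
$$\frac1t\sum_{i=1}^t\phi(X_i)\longrightarrow\int\phi\,d\mu_*\quad\text{almost surely.}\tag{3}$$
*Let $1\le p<\infty$. The convergence also holds in $L^p$ if $\phi$ is bounded. In the setting of Theorem 1, it holds in $L^p$ whenever $|\phi|^p\le c(1+V)$ for some $c$.*

### Previous results

The bound $C[r_1(t)+r_2(t)]$ is the main theorem of [GR] (Theorem 2.11), where $\mathbb E[V(X_1)^2]<\infty$ is also assumed. Our Theorem 2 is their Theorem 2.13, read with (M). Their proof quotes the contraction theorem of Hairer and Mattingly [HM] and applies it to backward products of random kernels, in a norm that depends on the environment. It then sums successive differences by rearranging a double series.

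Theorems 2.14 and 2.15 of [GR] give (3) in $L^p$. They treat $|\phi|\le c(1+V^\delta)$ with $\delta\le1/2$ and $p<1/\delta$, and bounded $\phi$, respectively. Both require minorization on the larger sets $\{V\le8K/\lambda\}$ and an extra growth condition. Their proofs use random maps, return-time estimates, coupling and $L$-mixing.

Later work allows drift that contracts only on average:

- Lovas and Rásonyi [LR] obtain unweighted rates and an ergodic theorem for bounded functions. They note that their results do not subsume those of [GR].
- Truquet [T] proves existence, uniqueness and ergodicity of a stationary solution, without rates, when all level sets of $V$ are small.
- Lovas and Truquet [LT] obtain unweighted rates and forward coupling in mixing environments.

These papers use coupling constructions. I know of no other proof of the weighted bound.

### What is new

The proof of Theorem 1(a) is Section 2. It compares the laws at two arbitrary times in a single estimate, using a deterministic norm. It needs no Harris-type theorem, coupling, disintegration, backward iteration or telescoping. The ergodic theorems then follow from Birkhoff's theorem. Relative to [GR], the sharper bound in (2), Theorem 1(b), the stronger form of Theorem 3 and the counterexamples are also new.

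Several ingredients are borrowed. Adjoining the shifted environment to the state is classical [C, O]. The tuned norm $\|\cdot\|_\beta$ is from [HM]. The two linear inequalities in Lemma 4 adapt an argument of Cañizo and Mischler for homogeneous chains [CM, Section 3]. Splitting according to the maximum of the environment is from [GR].

## 2. Proof of Theorem 1(a)

Let $\zeta$ be the law of $Y$, and let $(\theta\omega)_i=\omega_{i+1}$ be the shift on $\mathcal Y^{\mathbb Z}$. The process $Z_t=(\theta^tY,X_t)$ is a homogeneous Markov chain on $\mathcal Y^{\mathbb Z}\times\mathcal X$, with kernel
$$P((\omega,x),\cdot)=\delta_{\theta\omega}\otimes Q(\omega_0,x,\cdot).$$
Its law $\Lambda_t=\Lambda_0P^t$ has marginals $\zeta$ and $\mu_t$. We use the norms $\|\cdot\|_\beta$ on this space too, with $V(\omega,x)=V(x)$.

Call a finite signed measure $\sigma$ *balanced* if its first marginal is zero. For example, $\Lambda_s-\Lambda_0$ is balanced. Write $\sigma_G$ for the restriction of $\sigma$ to $G\times\mathcal X$. The first coordinate moves deterministically, so
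$$\sigma_GP^t=(\sigma P^t)_{\theta^tG},\tag{4}$$
and both $\sigma_G$ and $\sigma P$ are balanced when $\sigma$ is. Finally, put
$$G(n,t)=\{\omega:|\omega_i|\le n\text{ for }0\le i<t\},\qquad \kappa(n)=\tfrac14\min(\alpha(n),\lambda(n)).$$

**Lemma 4.** *Assume (M). If $\sigma$ is balanced and $\beta=2\alpha(n)/(3K(n))$, then*
$$\|\sigma_{G(n,t)}P^t\|_\beta\le e^{-t\kappa(n)}\|\sigma\|_\beta .$$

*Proof.* Write $\alpha,\lambda,K,\kappa$ for the values at $n$. For $0\le j<t$, the measure $\tau=\sigma_{G(n,t)}P^j$ is balanced, and by (4) it is carried by $\{|\omega_0|\le n\}$. It suffices to show that $\|\tau P\|_\beta\le(1-\kappa)\|\tau\|_\beta$.

Given a measurable $f$ with $|f|\le1$, set
$$u(\omega)=\alpha\int f(\theta\omega,x')\,\nu_n(\omega_0,dx').$$
Since $\tau$ is balanced, $\int f\,d(\tau P)=\int(Pf-u)\,d\tau$. On $\{|\omega_0|\le n\}$, condition (M) gives $|Pf-u|\le1-\alpha$ where $V\le4K/\lambda$. Elsewhere $|Pf-u|\le1+\alpha$. In both cases $|Pf-u|\le1-\alpha+\frac{\alpha\lambda}{2K}V$. This gives the first inequality below, and (D) gives the second:
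$$\|\tau P\|_0\le\int\Big(1-\alpha+\frac{\alpha\lambda}{2K}V\Big)d|\tau|,\qquad \int V\,d|\tau P|\le\int\big(K+(1-\lambda)V\big)\,d|\tau|.$$
Add $\beta$ times the second to the first. Since $\beta K=\frac23\alpha$ and $\frac{\alpha\lambda}{2K}=\frac34\lambda\beta$,
$$\|\tau P\|_\beta\le\int\Big[1-\frac\alpha3+\Big(1-\frac\lambda4\Big)\beta V\Big]d|\tau|\le(1-\kappa)\|\tau\|_\beta.\qquad\square$$

The second lemma does not use minorization.

**Lemma 5.** *If $r_1(0)+r_2(0)<\infty$ and $\mathbb E[V(X_0)^2]<\infty$, then $v_t=\mathbb E[V(X_t)\mid Y]$ satisfies*
$$B:=\sup_t\|1+v_t\|_{L^2}<\infty.$$

*Proof.* Fix $t$ and put $M_j=\max_{1\le i\le j}|Y_{t-i}|$ for $j\ge1$. By (D), $v_{s+1}\le(1-\lambda(|Y_s|))v_s+K(|Y_s|)$. Iterating gives
$$v_t\le v_0+\sum_{j\ge1}K(M_j)(1-\lambda(M_j))^{j-1}.$$
Let $N$ be the last $k\ge1$ with $M_k\ge g(k)$, and let $N=0$ if there is none. We have $\sum_k\ell(k)\le r_2(0)<\infty$, so $N$ is a.s. finite by (E), stationarity and Borel–Cantelli. Also $\mathbb P(N=k)\le\ell(k)$ for $k\ge1$.

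For $j\le N$ we have $M_j\le M_{N+1}<g(N+1)$, so these terms sum to at most $K_{N+1}/\lambda_{N+1}$. For $j>N$ we have $M_j<g(j)$. Since $(1-\lambda_j)^{j-1}\le\frac32e^{-j\lambda_j}$ and $\alpha_j\le\frac13$, these terms sum to at most $r_1(0)$. Splitting according to the value of $N$,
$$\|v_t\|_{L^2}\le\|V(X_0)\|_{L^2}+r_1(0)+\frac{K_1}{\lambda_1}+\sum_{k\ge1}\frac{K_{k+1}}{\lambda_{k+1}}\sqrt{\ell(k)}.$$
The last sum is at most $r_2(0)$. $\square$

*Proof of Theorem 1(a).* Let $\Lambda'_t$ be the laws arising from a second admissible initial condition, possibly the same one. Take $B$ large enough for both. Fix $s,t,n\ge0$, and put $\sigma=\Lambda'_s-\Lambda_0$ and $G=G(n,t)$. Then $\sigma$ is balanced and $\|\sigma\|_1\le2B$. By (4),
$$\Lambda'_{s+t}-\Lambda_t=\sigma_GP^t+(\Lambda'_{s+t}-\Lambda_t)_F,\qquad F=\theta^t(G^c).$$
For the first term, use Lemma 4 and $\|\cdot\|_\beta\le\|\cdot\|_1\le\beta^{-1}\|\cdot\|_\beta$. For the second, Cauchy–Schwarz gives
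$$\|(\Lambda_t)_F\|_1=\mathbb E\big[(1+v_t)\mathbf 1_F(\theta^tY)\big]\le B\sqrt{\zeta(G^c)},$$
and likewise for $\Lambda'_{s+t}$. Hence
$$\|\Lambda'_{s+t}-\Lambda_t\|_1\le3B\,\frac{K(n)}{\alpha(n)}e^{-t\kappa(n)}+2B\sqrt{\zeta(G(n,t)^c)}.\tag{5}$$

Take $n=g(t)$. Then $\zeta(G^c)\le\ell(t)$, and $\kappa(n)\ge\alpha_t\lambda_t/2$ because $\alpha_t,\lambda_t\le1/3$. So the right side of (5) is at most $3B$ times the middle bracket in (2). That bracket is at most the first term of $r_1(t)$ plus the first term of $r_2(t)$, and therefore tends to zero.

Taking $\Lambda'=\Lambda$ shows that $(\Lambda_t)$ is Cauchy in the complete norm $\|\cdot\|_1$, so it converges to a probability $\Pi$. By (5), $\Lambda'_t$ has the same limit. Let $\mu_*$ be the second marginal of $\Pi$. Letting $s\to\infty$ in (5) and projecting onto $\mathcal X$ gives (2). $\square$

## 3. Proofs of Theorems 2 and 3

In this section we assume (M). Section 4 covers the setting of Theorem 1(b).

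Let $\Lambda,\Lambda'$ be any probabilities with first marginal $\zeta$. Split $\Lambda-\Lambda'$ over $G(n,t)$ and its complement. Lemma 4 and the fact that $P$ does not increase $\|\cdot\|_0$ give
$$\|\Lambda P^t-\Lambda'P^t\|_0\le e^{-t\kappa(n)}\|\Lambda-\Lambda'\|_1+2\zeta(G(n,t)^c).\tag{6}$$
Under the hypotheses of Theorem 1(a) or 2, it follows that
$$\|\Lambda P^t-\Lambda'P^t\|_0\to0.\tag{7}$$
Indeed, if $V$ is integrable under both measures, take $n=g(t)$ in (6). In general, replace $x$ by a fixed point $x_0$ whenever $V(x)>L$. This keeps the first marginals and makes $V$ bounded. For large $L$ it changes both measures arbitrarily little in $\|\cdot\|_0$, so (7) follows.

*Proof of Theorem 2.* By (6) with $n=g(k)$,
$$\|\Lambda_{k+1}-\Lambda_k\|_0\le e^{-k\alpha_k\lambda_k/2}\|\Lambda_1-\Lambda_0\|_1+2\ell(k),$$
and $\|\Lambda_1-\Lambda_0\|_1$ is finite by assumption. Summing over $k\ge t$ shows that $\Lambda_t$ converges to a probability $\Pi$ at the stated rate. By (7), $\Pi$ does not depend on $X_0$. Take $\mu_*$ to be its second marginal. $\square$

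*Proof of Theorem 3.* The limit $\Pi$ is $P$-invariant and has first marginal $\zeta$. By (7) it is the only probability with these properties. We use the classical argument that uniqueness implies ergodicity.

Let $\mathbf P_z$ and $\mathbf P_\Pi$ be the path laws of the chain with kernel $P$ started from $z$ and from $\Pi$. Let $I$ be a shift-invariant set of paths with $q=\mathbf P_\Pi(I)>0$, and put $h(z)=\mathbf P_z(I)$. By the Markov property and Lévy's zero–one law, $\mathbf E_\Pi|h(Z_t)-\mathbf 1_I|\to0$. By stationarity this expectation does not depend on $t$. Thus $h(Z_0)=h(Z_1)=\mathbf 1_I$, $\mathbf P_\Pi$-a.s.

It follows that $\mathbf E_\Pi[h(Z_0)f(Z_1)]=\int hf\,d\Pi$ for bounded measurable $f$. So the probability $q^{-1}h\Pi$ is $P$-invariant. Its first marginal is $\theta$-invariant and absolutely continuous with respect to the ergodic measure $\zeta$, and hence equals $\zeta$. Uniqueness gives $h=q$, $\Pi$-a.e. Since $h(Z_0)=\mathbf 1_I$, we get $q=1$. Thus $\mathbf P_\Pi$ is ergodic.

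Now let $I$ be the set of paths on which (3) holds. It is shift-invariant, and $\mathbf P_\Pi(I)=1$ by Birkhoff's theorem. For the original chain and every $t$,
$$\mathbb P\big((Z_i)_{i\ge0}\in I\big)=\int h\,d\Lambda_t .$$
The right side tends to $\int h\,d\Pi=1$, which proves (3).

For bounded $\phi$, convergence in $L^p$ follows by dominated convergence. In the setting of Theorem 1, convergence in $\|\cdot\|_1$ makes $(V(X_t))_t$ uniformly integrable. If $|\phi|^p\le c(1+V)$, Jensen's inequality gives
$$\Big|\frac1t\sum_{i=1}^t\phi(X_i)\Big|^p\le\frac ct\sum_{i=1}^t(1+V(X_i)).$$
The right side is uniformly integrable, so (3) holds in $L^p$. $\square$

## 4. The weaker condition (M₀)

We now prove Theorem 1(b), and Theorem 3 in that setting.

Under (M₀), Lemma 4 holds with the same $\beta$ and with
$$\kappa(n)=\tfrac14\min\big(\alpha(n)K(0)/K(n),\ \lambda(n)\big).$$
To see this, consider a point $(\omega,x)$ with $m=|\omega_0|\le n$. In the proof of the lemma, replace $\alpha,\lambda,K,\nu_n$ at this point by
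$$a=\alpha(n)K(m)/K(n),\qquad\lambda(m),\qquad K(m),\qquad\nu_m.$$
Condition (M₀) applies because $a\le\alpha(m)$. The function $u$ still depends only on $\omega$, and $2a/(3K(m))=\beta$. The final integrand becomes $1-a/3+(1-\lambda(m)/4)\beta V$, which is at most $(1-\kappa(n))(1+\beta V)$.

Hence (5) and (6) hold with this $\kappa$. It remains to choose $n=n_t$ so that their right sides tend to zero.

Put $H(n)=K(n)/(\alpha(n)\lambda(n))$. This function is non-decreasing, and $\kappa\ge1/(4H)$. In the proof of Lemma 5 we have $|Y_{t-1}|=M_1<g(N+1)$. By stationarity,
$$\|H(|Y_0|)\|_{L^2}\le H(g(1))+\sum_{k\ge1}H(g(k+1))\sqrt{\ell(k)}\le H(g(1))+r_2(0)<\infty.$$
For $t\ge H(0)^2$, let $n_t$ be the largest $n\le g(t)$ with $H(n)\le\sqrt t$. Then
$$\frac{K(n_t)}{\alpha(n_t)}e^{-t\kappa(n_t)}\le\sqrt t\,e^{-\sqrt t/4}\to0.$$
If $|y|>n_t$, then $|y|>g(t)$ or $H(|y|)^2>t$. Since $H(|Y_0|)^2$ is integrable,
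$$\zeta(G(n_t,t)^c)\le\ell(t)+t\,\mathbb P\big(H(|Y_0|)^2>t\big)\to0.$$

So (5) with $n=n_t$ gives convergence in $\|\cdot\|_1$ to a limit that does not depend on $X_0$. Then (5) with $n=g(t)$ and $s\to\infty$ gives the stated rate. Finally, (6) with $n=n_t$ gives (7), so the proof of Theorem 3 applies unchanged. $\square$

In particular, Theorem 2.14 of [GR] holds exactly as printed.

## 5. Why (M₀) cannot replace (M)

Take $\mathcal X=\mathcal Y=\mathbb N$ and
$$|y|=y,\quad V(x)=25^x,\quad K(n)=25^n,\quad \alpha\equiv\lambda\equiv\tfrac13,\quad \nu_n=\delta_0.$$
In environment $y$, the chain moves from $x$ as follows.

- If $x>y$, it moves to $x-1$.
- If $1\le x\le y$, it moves to $0$ with probability $1/3$, and otherwise to $y$.
- If $x=0$, it moves to $0$ with probability $1/3$, and otherwise to $\min(1,y)$.

Each step either divides $V$ by $25$ or ends in $\{V\le K(y)\}$, so (D) holds. Condition (M₀) holds even with $8K/\lambda$ in place of $4K/\lambda$, because $V(x)\le24K(y)$ is equivalent to $x\le y$.

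**The bound $C[r_1(t)+r_2(t)]$ fails under (M₀).** Let $U$ be uniform on $\{0,\dots,17\}$. Put $Y_t=18$ if $t\equiv U\pmod{18}$, and $Y_t=0$ otherwise. This process is stationary, and (E) holds with $g\equiv19$ and $\ell\equiv0$. Thus $r_1(t)+r_2(t)$ is a constant multiple of $e^{-t/18}$.

From $X_0=0$ the chain never leaves $\{0,1\}$, so $\mu_*(\{18\})=0$. Now start from $X_0=18$. On the event $\{U=17\}$, the chain descends to $1$ in $17$ steps and then returns to $18$ with probability $2/3$. Repeating this $k$ times gives
$$\|\mu_{18k}-\mu_*\|_1\ge\mu_{18k}(\{18\})\ge\tfrac1{18}(2/3)^k.$$
This is not $O(e^{-k})$. So the rate in Theorem 2.11 of [GR] is false with Assumption 2.5 as printed.

**Convergence in Theorem 2 fails under (M₀).** Let the $Y_t$ be independent, with $\mathbb P(Y_t\ge k)=1/k$ for $k\ge1$. Then (E) holds with $g(t)=t^3$, $\ell(0)=1$ and $\ell(t)=t^{-2}$ for $t\ge1$. Hence $r_3(0)+r_4(0)<\infty$. Take $X_0=0$, so that $V(X_0)+V(X_1)\le26$.

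Here $X$ is an irreducible homogeneous Markov chain on $\mathbb N$. From $x\ge1$, it descends by unit steps to $\lceil x/2\rceil$ with probability at least
$$\prod_{j=\lceil x/2\rceil+1}^x(1-1/j)=\lceil x/2\rceil/x\ge\tfrac12.$$
So the mean time to reach $0$ from $x$ is at least $x/4$. Given $Y$, we have $X_1=1$ and $X_2=Y_1$ with probability $4/9$. Since $\mathbb EY_1=\infty$, the mean return time to $0$ is infinite.

The chain is therefore not positive recurrent, and $\mu_t(\{x\})\to0$ for every $x$. There is no limiting probability, and the time averages of every $\mathbf 1_{\{x\}}$ tend to $0$ in $L^1$. Thus Theorems 2.13 and 2.15 of [GR] also fail under (M₀). Under (M) they follow from Theorems 2 and 3.
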